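\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{ptheorem}{Théorème Principal}
\newtheorem*{mcoro}{Corollary}
\numberwithin{equation}{section}

\newcommand{\GG}{\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\nH}[1]{\|#1\|_{\HH}}

\title{Discretization of harmonic measures over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

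\begin{document}

\begin{abstract}
\textbf{Discrétisation des mesures harmoniques au-dessus d'une base quelconque}

Nous caractérisons les variétés au-dessus desquelles les mesures harmoniques des fibrés feuilletés s'identifient aux mesures stationnaires d'une marche aléatoire. La condition obtenue est strictement plus faible que la récurrence.
\medskip

We determine the Riemannian coverings for which the harmonic measures of foliated bundles are in natural bijection with the stationary measures of a random walk on the deck group. They are those on which every bounded harmonic function approaches its supremum along an orbit. This condition is strictly weaker than recurrence of the base. The bijection is an average of conditional measures, and an example shows that the average cannot be removed.
\end{abstract}

\maketitle

\section{Version française abrégée}

Alvarez \cite{Al} a montré qu'au-dessus d'une base de volume fini et à géométrie bornée, les mesures harmoniques d'un fibré feuilleté correspondent aux mesures stationnaires d'une marche aléatoire. Sa preuve repose sur la discrétisation de Furstenberg--Lyons--Sullivan, qui exige une base récurrente. Nous déterminons ici toutes les bases pour lesquelles une telle correspondance existe.

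Soit $M\to S$ un revêtement riemannien galoisien de groupe $\GG$. Disons qu'il est \emph{dominant} si toute fonction harmonique bornée sur $M$ a la même borne supérieure sur $M$ et sur une orbite de $\GG$.

\begin{ptheorem}
Le revêtement est dominant si et seulement s'il existe une probabilité non dégénérée $\mu$ sur $\GG$ et une bijection, naturelle en la fibre, entre mesures harmoniques normalisées et mesures $\mu$-stationnaires.
\end{ptheorem}

En courbure négative pincée, la condition équivaut à la récurrence de $S$. En revanche, certains revêtements de groupe $\Z^k$ d'un produit de deux surfaces hyperboliques, qui ne sont récurrents que pour $k\le2$, la satisfont exactement pour $k\le4$. Pour $k=3,4$, la bijection ne peut pas être donnée par la mesure conditionnelle sur une seule fibre.

\section{Introduction}

\subsection{Foliated bundles}

Let $M$ be a connected smooth Riemannian manifold. Let $\GG$ act on $M$ freely and properly discontinuously by isometries, put $S=\GG\backslash M$, and fix $p_0\in M$. We assume nothing about volume, curvature or completeness.

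An action of $\GG$ on a compact metrizable space $V$ can be suspended to a bundle $\Pi:N=\GG\backslash(M\times V)\to S$, foliated by the images of the sets $M\times\{t\}$. Following Garnett \cite{Gar}, a positive Radon measure $m$ on $N$ is \textbf{harmonic} if it annihilates the leafwise Laplacian of every compactly supported function with continuous leafwise derivatives up to order two. We call it \textbf{normalized} if $\Pi_*m$ is the Riemannian volume $\Leb$. If positive harmonic functions on $S$ are constant, for instance if $S$ is recurrent, every harmonic measure is a multiple of a normalized one. The lift to $M\times V$ of a normalized harmonic measure has conditional measures $m_p\in\Prob(V)$, which are defined for every $p\in M$ (Lemma \ref{dict}).

Let $\mu$ be a probability measure on $\GG$. It is \textbf{non-degenerate} if its support generates $\GG$ as a semigroup. A measure $\nu\in\Prob(V)$ is $\mu$-\textbf{stationary} if $\nu=\sum_\gamma\mu(\gamma)\gamma\nu$.

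Alvarez \cite{Al} proved that, when $S$ has finite volume and bounded geometry and $M$ is its universal cover, there is a fully supported $\mu$ such that, for every $V$, the map $m\mapsto m_{p_0}$ is a bijection from harmonic measures to $\mu$-stationary measures. These bijections are \textbf{natural}: they commute with the push-forward by equivariant continuous maps $V\to V'$. We find the exact range of validity of such a statement.

\begin{defi}
The covering $M\to S$ is \textbf{dominating} if every bounded harmonic function $h$ on $M$ satisfies $\sup_{\gamma\in\GG}h(\gamma p_0)=\sup_Mh$.
\end{defi}

By Harnack's inequality this does not depend on $p_0$. The notion goes back to Brown, Shields and Zeller \cite{BSZ} for sequences in the disc; see also \cite{HL}.

\begin{mtheorem}
The following are equivalent.
\begin{enumerate}
\item The covering $M\to S$ is dominating.
\item There are a non-degenerate probability measure $\mu$ on $\GG$ and a natural family of bijections, one for each $V$, between normalized harmonic measures and $\mu$-stationary measures.
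\item For every $\eps>0$ there are probability measures $\mu$ and $\theta$ on $\GG$, with $\mu$ fully supported and $\theta(e)>1-\eps$, such that for every $V$ the map
$$m\longmapsto\sum_{\gamma\in\GG}\theta(\gamma)\,m_{\gamma p_0}$$
is an affine bijection from normalized harmonic measures onto $\mu$-stationary measures.
\end{enumerate}
\end{mtheorem}

One would like to take $\theta=\delta_e$, as in \cite{Al}. This is possible when $S$ is recurrent (Theorem \ref{fls}), but it is false in general, as the next result shows.

\begin{theorem}\label{examples}
\emph{(A)} If $M$ is complete and simply connected with pinched negative curvature, the covering is dominating if and only if $S$ is recurrent.

\emph{(B)} Let $\Lambda\backslash\Hyp$ be a closed orientable hyperbolic surface and $\chi:\Lambda\to\Z^k$ a surjective homomorphism. Put
$$M=\Hyp\times\Hyp,\qquad \GG=\{(\gamma_1,\gamma_2)\in\Lambda\times\Lambda:\ \chi(\gamma_1)=\chi(\gamma_2)\}.$$
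The covering is dominating if and only if $k\le4$. For $k=3,4$, the measure $\theta$ of the main theorem cannot be finitely supported, whatever $p_0$ and the non-degenerate measure $\mu$.
\end{theorem}

In (B) the base is a $\Z^k$-cover of a closed manifold, so it is recurrent only for $k\le2$ \cite{LS}. For $k=3,4$ we thus obtain a transient locally symmetric space whose fundamental group has a stationary measure in the Lebesgue class of the Furstenberg boundary. By Kim and Zimmer \cite{KZ}, this cannot happen for Zariski dense discrete subgroups of infinite covolume in semisimple groups with property (T).

The uniqueness result of \cite{Al} was stated for compact negatively curved bases. It extends as follows, with no integrability condition. A representation $\rho:\GG\to PSL_d(\C)$ is \textbf{contracting} if every probability measure on $\C\mathbb P^{d-1}$ has a Dirac mass in its orbit closure. It is \textbf{strongly irreducible} if it preserves no finite union of proper projective subspaces.

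\begin{mcoro}
If the covering is dominating, the suspension of a contracting and strongly irreducible representation has exactly one normalized harmonic measure.
\end{mcoro}

\subsection{Discretization of the Brownian motion}

Write $\HH$ for the bounded harmonic functions on $M$ and $\HH^+$ for the nonnegative ones. Write $\HH_\mu$ for the bounded functions on $\GG$ such that $f(\gamma)=\sum_g\mu(g)f(\gamma g)$.

The proof in \cite{Al} uses the discretization of Furstenberg \cite{Fu1} and Lyons--Sullivan \cite{LS}, which was refined by Kaimanovich \cite{Ka} and Ballmann--Ledrappier \cite{BL}. In the general form given by Ballmann and Polymerakis \cite[Theorem C]{BP1}, it identifies $\HH$ with $\HH_\mu$ whenever $S$ is recurrent. So the theorem of \cite{Al} for recurrent bases should be regarded as known. The procedure stops there, because its data exist exactly when $S$ is recurrent \cite{BP1}. The recent discretization theorems of \cite{ALSW,De} concern lattices in locally compact groups. Our method also gives the exact hypothesis under which the classical conclusion holds.

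\begin{theorem}\label{fls}
The following are equivalent, and they hold when $S$ is recurrent.
\begin{enumerate}
\item Every $h\in\HH^+$ satisfies $\inf_\gamma h(\gamma p_0)=\inf_Mh$.
\item There is an equivariant family $(\mu_p)_{p\in M}$ of fully supported probability measures on $\GG$ such that $\sum_\gamma\mu_p(\gamma)h(\gamma p_0)\le h(p)$ for all $h\in\HH^+$ and $p\in M$, and such that restriction to $\GG p_0$ is an isomorphism from $\HH$ onto $\HH_{\mu_{p_0}}$.
\end{enumerate}
In that case the bijection of the main theorem exists with $\mu=\mu_{p_0}$ and $\theta=\delta_e$.
\end{theorem}

Brownian paths in a transient base need not return near the base point, so we cannot obtain $\mu$ by stopping them. We build it as a lacunary series, as Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{Ro} did for amenable groups, and as Willis \cite{Wi} did for ideals of group algebras. The new difficulty is that no exact stationarity relation is available at the start. We only have approximate ones, and their errors are absorbed into $\theta$.

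The same construction characterizes Poisson boundaries. A nonsingular $\GG$-space $(B,\nu)$ is \textbf{strongly approximately transitive} (SAT) if $\sup_\gamma\gamma\nu(A)=1$ whenever $\nu(A)>0$.

\begin{theorem}\label{abstract}
A standard nonsingular action of a countable group is isomorphic to the Poisson boundary of a non-degenerate random walk if and only if it is amenable and SAT.
\end{theorem}

Necessity is due to Zimmer \cite{Zi} and Jaworski \cite{Ja}. The case where $B$ is a point is the theorem of \cite{KV,Ro}. For time-dependent walks, an analogous characterization comes from \cite{CW,EG}.

Our construction gives no control on the moments or the symmetry of $\mu$. Also, condition (1) of Theorem \ref{fls} is sufficient for $\theta=\delta_e$, but we have no exact criterion for that property alone.

\section{Proof of the theorem}

We identify $\GG$ with $\GG p_0$, so that elements of $\ell^1(\GG)$ are measures on $M$. Total variation is denoted by $\|\cdot\|$. For $c\in\ell^1(\GG)$ and a finite signed measure $\sigma$ on $M$, put
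$$c*\sigma=\sum_\gamma c(\gamma)\gamma\sigma,\qquad \nH{\sigma}=\sup\{|\sigma(h)|:h\in\HH,\ \|h\|_\infty\le1\}.$$
We write $\sigma\sim\sigma'$ if $\nH{\sigma-\sigma'}=0$. Note that $\nH{c*\sigma}\le\|c\|\,\nH{\sigma}$, so convolution \emph{on the left} preserves $\sim$.

\subsection{Conditional measures and harmonic functions}

A \emph{Markov map} is a linear, positive, $\GG$-equivariant map sending $1$ to $1$.

\begin{lemma}\label{dict}
Normalized harmonic measures correspond bijectively to Markov maps $P:C(V)\to\HH$, through $P\varphi(p)=m_p(\varphi)$. Likewise, $\mu$-stationary measures correspond bijectively to Markov maps $P:C(V)\to\HH_\mu$, through $P\varphi(\gamma)=\gamma\nu(\varphi)$.
\end{lemma}

\begin{proof}
Disintegrate the lift of $m$ with respect to $\Leb$, and test it against functions $\psi(p)\varphi(t)$. The bounded function $p\mapsto m_p(\varphi)$ is weakly harmonic, so it agrees almost everywhere with some $P\varphi\in\HH$. The map $P$ is Markov, and it defines $m_p$ for all $p$.

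Conversely, a Markov map gives a $\GG$-invariant measure $\int\delta_p\otimes m_p\,d\Leb(p)$ which annihilates the functions $\Delta\psi(p)\varphi(t)$. Any test function $f$ is approximated uniformly, together with its leafwise Laplacian, by sums $\sum_jf(p,t_j)\varphi_j(t)$, where $(\varphi_j)$ is a partition of unity on $V$. So the measure is harmonic. The second assertion is immediate.
\end{proof}

Brownian motion may explode, so we slow it down. Take a smooth proper function $\phi\geq0$ on $S$ and a smooth function $W\ge1+|\Delta\phi|$. Since $W^{-1}\Delta\phi\le1$, the diffusion generated by $W^{-1}\Delta$ does not explode on $S$, and neither does its lift to $M$. Let $P_t$ be the transition kernel of the lift, and put
$$Q=\int_0^\infty e^{-t}P_t\,dt,\qquad Q_n=\frac1n\sum_{j=1}^nQ^j.$$
The kernel $Q$ is equivariant and absolutely continuous. We have $Qh=h$ on $\HH$ and $Qh\le h$ on $\HH^+$. Since $(1-W^{-1}\Delta)Qf=f$, the fixed space of $Q$ in $L^\infty(M)$ is exactly $\HH$.

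In particular $\HH$ is weak-$*$ closed, and $\sigma\sim\sigma Q\in L^1(M)$ for every $\sigma$. Hence finite measures modulo $\sim$ form the Banach space $E=L^1(M)/\HH_\perp$, whose norm is $\nH{\cdot}$ and whose dual is $\HH$. The next lemma is classical \cite{Der}.

\begin{lemma}\label{mean}
For every finite signed measure $\sigma$, we have $\|\sigma Q_n\|\to\nH{\sigma}$.
\end{lemma}

\begin{proof}
We have $\|\sigma Q_n\|\ge\nH{\sigma}$ because $\sigma Q_n\sim\sigma$. By Hahn--Banach, $\HH_\perp$ is the closure of $\{\tau-\tau Q:\tau\in L^1(M)\}$. So $\nH{\sigma}=\inf_\tau\|\sigma Q-(\tau-\tau Q)\|$. Finally $\|\sigma Q_n\|\le\|\sigma Q-(\tau-\tau Q)\|+2\|\tau\|/n$ for every $\tau$.
\end{proof}

\subsection{Averages of conditional measures are stationary}\label{construction}

In this paragraph and the next, the covering is dominating.

\begin{lemma}\label{dom}
Let $\theta\in\Prob(\GG)$.
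\begin{enumerate}
\item Every $h\in\HH$ satisfies $\sup_\gamma(\gamma\theta)(h)=\sup_M h$.
\item For $\sigma\in\Prob(M)$ and $\eta>0$, there is $b\in\Prob(\GG)$ with $\nH{b*\theta-\sigma}<\eta$.
\item If $\nH{\sigma}<\eta$, there is $d\in\ell^1(\GG)$ with $d\sim\sigma$ and $\|d\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h(\gamma_np_0)\to\sup h$, Harnack's inequality applied to $(\sup h-h)\circ\gamma_n$ gives $h(\gamma_np)\to\sup h$ for all $p$. This proves (1). If (2) failed, Hahn--Banach would give $h\in\HH$ with $\sigma(h)>\sup_\gamma(\gamma\theta)(h)$, contradicting (1).

The adjoint of the map $\ell^1(\GG)\to E$ is the restriction $\HH\to\ell^\infty(\GG)$, which is isometric. So this map sends the open unit ball onto the open unit ball, which is (3).
\end{proof}

\begin{lemma}\label{spread}
Let $\theta,r\in\Prob(\GG)$, let $\mathcal C\subset\ell^1(\GG)$ be finite, and let $\eta>0$. There is a fully supported $a\in\Prob(\GG)$ such that
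$$\nH{a*\theta-r}<\eta\qquad\text{and}\qquad\|c*a\|<\nH{c*r}+\eta\quad(c\in\mathcal C).$$
\end{lemma}

\begin{proof}
By Harnack's inequality, $x\mapsto\delta_x$ is continuous from $M$ to $E$. Cut a Borel fundamental domain into countably many Borel pieces of diameter less than $\eta/4$ in $E$. Apply Lemma \ref{dom}(2) at one point of each piece, and extend by equivariance. We get a Borel map $x\mapsto b_x\in\Prob(\GG)$ with
$$b_{\gamma x}=\gamma b_x,\qquad \nH{b_x*\theta-\delta_x}\le\eta/2.$$
Put $a=\int b_x\,d(rQ_n)(x)$. Since $rQ_n\sim r$, we have $\nH{a*\theta-r}\le\eta/2$. By equivariance $c*a=\int b_x\,d((c*r)Q_n)(x)$, so $\|c*a\|\le\|(c*r)Q_n\|$. By Lemma \ref{mean}, the second inequality holds for large $n$. Both inequalities are strict, so they survive a small perturbation giving $a$ full support.
\end{proof}

Fix $\eps>0$ and a dense sequence $(c_i)_{i\geq0}$ in $\ell^1(\GG)$. Put
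$$s_n=\frac1{(n+1)!},\qquad t_n=s_n-s_{n+1},\qquad\eps_n=2^{-n-1}\eps.$$
We construct increasing sequences of positive measures $\mu_n,\theta_n,r_n$ on $\GG$, starting from $\mu_0=0$ and $\theta_0=r_0=\delta_e$, such that
\begin{equation}\label{induction}
\|\mu_n\|=1-s_n,\qquad\theta_n-\mu_n*\theta_n\sim s_nr_n.
\end{equation}
Suppose they are given at rank $n$. Evaluating \eqref{induction} on the function $1$ shows that $\theta_n$ and $r_n$ have the same mass $k_n\geq1$. The measure $R_n=\sum_{l\ge0}\mu_n^{*l}$ has mass $1/s_n$, and convolving \eqref{induction} with it gives
$$\theta_n\sim s_nR_n*r_n.$$
Apply Lemma \ref{spread} to $\theta_n/k_n$, to $r_n/k_n$ and to $\mathcal C=\{c_i*s_nR_n:i\le n\}$. We obtain a fully supported $a_n\in\Prob(\GG)$ with $\nH{a_n*\theta_n-r_n}<\eps_ns_{n+1}$ and
\begin{equation}\label{kill}
\|c_i*s_nR_n*a_n\|\le\nH{c_i*\theta_n}/k_n+\eps_n\qquad(i\le n).
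\end{equation}
By Lemma \ref{dom}(3), there is $d_n\in\ell^1(\GG)$ with $d_n\sim a_n*\theta_n-r_n$ and $\|d_n\|<\eps_ns_{n+1}$. Define
\begin{align*}
\mu_{n+1}&=\mu_n+t_na_n,\\
\theta_{n+1}&=\theta_n+t_nR_{n+1}*|d_n|,\\
r_{n+1}&=r_n+\frac{t_n}{s_{n+1}}(|d_n|-d_n).
\end{align*}
The three increments are positive. Since $(\delta_e-\mu_{n+1})*R_{n+1}=\delta_e$, we have
\begin{align*}
\theta_{n+1}-\mu_{n+1}*\theta_{n+1}&=(\theta_n-\mu_n*\theta_n)-t_na_n*\theta_n+t_n|d_n|\\
&\sim s_nr_n-t_n(r_n+d_n)+t_n|d_n|=s_{n+1}r_{n+1}.
\end{align*}
This is \eqref{induction} at rank $n+1$.

We have $\|\theta_{n+1}-\theta_n\|\le\eps_n$, so $k_n\le1+\eps$. Thus $\theta_n/k_n$ converges in norm to a probability measure $\theta$, and $\theta(e)\ge1/(1+\eps)>1-\eps$. The measures $\mu_n$ converge to the fully supported probability measure $\mu=\sum_nt_na_n$. Passing to the limit in \eqref{induction} gives $\mu*\theta\sim\theta$. Therefore the formula
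$$Th(\gamma)=(\gamma\theta)(h)=\sum_g\theta(g)h(\gamma gp_0)$$
defines a Markov map $T:\HH\to\HH_\mu$. By Lemma \ref{dict}, $\sum_g\theta(g)m_{gp_0}$ is $\mu$-stationary for every normalized harmonic measure $m$.

\subsection{Every stationary measure comes from a harmonic measure}

\begin{proposition}\label{iso}
The map $T:\HH\to\HH_\mu$ is bijective, and its inverse is positive.
\end{proposition}

\begin{proof}
By Lemma \ref{dom}(1) applied to $\pm h$, the functions $Th$ and $h$ have the same supremum and the same infimum. So it only remains to prove surjectivity.

Let $f\in\HH_\mu$ with $\|f\|_\infty\le1$. Every $c\in\ell^1(\GG)$ satisfies $(c*\mu)(f)=c(f)$, that is,
$$\big(c*(\delta_e-\mu_n)\big)(f)=\big(c*(\mu-\mu_n)\big)(f).$$
Taking $c=c_i*R_n$ gives $c_i(f)=(c_i*R_n*(\mu-\mu_n))(f)$. Now $\mu-\mu_n$ is the sum of $t_na_n$ and of a positive measure of mass $s_{n+1}$, and $t_n\le s_n$. So for $n\ge i$, inequality \eqref{kill} gives
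$$|c_i(f)|\le\nH{c_i*\theta_n}/k_n+\eps_n+\|c_i\|\,s_{n+1}/s_n.$$
Let $n\to\infty$. By density, $|c(f)|\le\nH{c*\theta}$ for all $c\in\ell^1(\GG)$.

Hence $c*\theta\mapsto c(f)$ is a well-defined bounded linear form on a subspace of $E$. By Hahn--Banach it is given by some $h\in\HH$. Taking $c=\delta_\gamma$ yields $f=Th$.
\end{proof}

Composition with $T$ is therefore an affine bijection between Markov maps $C(V)\to\HH$ and Markov maps $C(V)\to\HH_\mu$. By Lemma \ref{dict}, this proves that (1) implies (3) in the main theorem. Clearly (3) implies (2).

\subsection{The condition is necessary}

Assume (2). Let $B$, with its harmonic measures $(\nu_p)_{p\in M}$, be the Poisson boundary of the diffusion on $M$. Let $(B',\nu')$ be that of $(\GG,\mu)$. Both are nonsingular $\GG$-spaces, and the Poisson formula gives equivariant order isomorphisms $\HH\simeq L^\infty(B)$ and $\HH_\mu\simeq L^\infty(B')$. By Lemma \ref{dict}, we are thus given natural bijections between equivariant measurable maps $B\to\Prob(V)$ and $B'\to\Prob(V)$, taken modulo null sets.

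Such a map $\beta$ takes its values in Dirac masses if and only if exactly one equivariant map to $\Prob(V\times V)$ has both marginals equal to $\beta$. Indeed, a Dirac mass has only one self-coupling, while for any other measure the product and diagonal couplings differ. This criterion involves only the two projections $V\times V\to V$, so our bijections preserve it. They restrict to natural bijections between equivariant maps $B\to V$ and $B'\to V$.

Take $V_d=([0,1]^d)^\GG$ with the left shift. The equivariant maps $B\to V_d$ are the maps $\xi\mapsto(f(g^{-1}\xi))_{g\in\GG}$, where $f:B\to[0,1]^d$ is measurable. For $d=1$ we get a bijection
$$L^\infty(B;[0,1])\to L^\infty(B';[0,1]),\qquad f\mapsto f'.$$
We now use naturality, writing $\gamma f=f\circ\gamma^{-1}$.
\begin{itemize}
\item The two projections $V_2\to V_1$ show that $(f_1,f_2)$ is sent to $(f_1',f_2')$.
\item The coordinatewise minimum $V_2\to V_1$ then gives $\min(f_1,f_2)'=\min(f_1',f_2')$.
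\item The right shifts of $V_1$ give $(\gamma f)'=\gamma f'$.
\item The maps of $V_1$ onto constant configurations show that constants are fixed.
\end{itemize}
So $f\mapsto f'$ is an equivariant order isomorphism fixing the constants.

Let $h\in\HH$ with $h\ge0$ and $\sup h=1$, and let $f$ be its boundary function. Then $f'$ has essential supremum $1$, and so its Poisson integral has supremum $1$. Choose $\gamma_n$ with $\int(1-\gamma_nf')\,d\nu'\le2^{-n}$. Then $\liminf\gamma_nf'=1$ almost everywhere. An order isomorphism preserves countable suprema and infima, so $\liminf\gamma_nf=1$ almost everywhere. Hence
$$h(\gamma_n^{-1}p_0)=\int\gamma_nf\,d\nu_{p_0}\longrightarrow1.$$
The covering is dominating, and the main theorem is proved.\qed

\subsection{When no average is needed}

We prove Theorem \ref{fls}. Clearly (2) implies (1). If $h\in\HH^+$, the function $p\mapsto\inf_\gamma h(\gamma p)$ is continuous by Harnack's inequality, and it descends to a nonnegative superharmonic function on $S$. If $S$ is recurrent this function is constant, which gives (1).

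From now on assume (1); in particular the covering is dominating. Write $\sigma\preceq\sigma'$ if $\sigma(h)\le\sigma'(h)$ for all $h\in\HH^+$. If moreover $\sigma(1)=\sigma'(1)$, then $\sigma\sim\sigma'$, as one sees by testing on $\|h\|_\infty\pm h$. Call a finitely supported signed measure $\sigma$ on $M$ \emph{strict} if $\sigma(h)>0$ for all nonzero $h\in\HH^+$.

\begin{lemma}\label{below}
If $\sigma$ is strict, there is a fully supported positive measure $b$ on $\GG$ with $b\preceq\sigma$ and $\|b\|=\sigma(1)$.
\end{lemma}

\begin{proof}
By Harnack's inequality, $K=\{h\in\HH^+:\sigma(h)=1\}$ is a compact convex subset of $C(M)$. For $h\in K$ we have $h-\inf h\in\HH^+$, so
$$1\ge\sigma(1)\inf_Mh=\sigma(1)\inf_\gamma h(\gamma p_0).$$
By the minimax theorem, some finitely supported $\beta\in\Prob(\GG)$ satisfies $\beta(h)<2/\sigma(1)$ on $K$. Then $\sigma-\frac12\sigma(1)\beta$ is strict and has total mass $\sigma(1)/2$. By compactness, it stays strict after subtracting a small multiple of any prescribed $\delta_\gamma$. Iterate while enumerating $\GG$, and let $b$ be the sum of all the measures subtracted.
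\end{proof}

We claim that for $\theta=r=\delta_e$, Lemma \ref{spread} holds with the extra property $a\preceq\delta_e$. Let $\zeta>0$ be small. By Harnack's inequality, a fundamental domain can be cut into countably many Borel pieces, each containing a point $x_j$ with $(1-\zeta)\delta_{x_j}\preceq\delta_x$ for all $x$ in the piece. Lemma \ref{below} then gives an equivariant Borel family of positive measures $b_x\preceq\delta_x$ on $\GG$, of mass $1-\zeta$.

The measure $a'=\int b_x\,d(\delta_eQ_n)(x)$ has mass $1-\zeta$. It satisfies $a'\preceq\delta_e$ and $\|c*a'\|\le\|cQ_n\|$. Choose a finitely supported $a''$ with $0\le a''\le(1-\zeta)a'$ and $\|a''\|\ge1-2\zeta$. Then $\delta_e-a''$ is strict. Let $b$ be given by Lemma \ref{below} for this measure. The probability measure $a=a''+b$ is fully supported, with $a\preceq\delta_e$ and $\|a-a'\|\le3\zeta$. The claim follows from Lemma \ref{mean}.

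Run the construction of \S\ref{construction} with these measures. Since $a_n\sim\delta_e$, we may take $d_n=0$ at every step. Then $\theta=\delta_e$ and $\mu\preceq\delta_e$, and Proposition \ref{iso} says that restriction is an isomorphism. Put $\mu_{p_0}=\mu$. At the other points $p$ of a fundamental domain containing $p_0$, define $\mu_p$ by Lemma \ref{below} with $\sigma=\delta_p$. Extending equivariantly gives (2). The last assertion follows from Lemma \ref{dict}.\qed

\section{Transient bases}

This section proves Theorem \ref{examples}. We use the following obstruction.

\begin{lemma}\label{bc}
Suppose that $\HH$ contains a nonconstant function. Suppose also that there are sets $O_\gamma\subset B$ with $\inf_\gamma\nu_{\gamma p_0}(O_\gamma)>0$ and $\sum_\gamma\nu_{p_0}(O_\gamma)<\infty$. Then the covering is not dominating.
\end{lemma}

\begin{proof}
There is a set $A$ with $0<\nu_{p_0}(A)<1$ which is disjoint, up to null sets, from all but finitely many $O_\gamma$. The harmonic function $h(p)=\nu_p(A)$ has supremum $1$ and is everywhere less than $1$. For all but finitely many $\gamma$ we have $h(\gamma p_0)\le1-\nu_{\gamma p_0}(O_\gamma)$. So $\sup_\gamma h(\gamma p_0)<1$.
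\end{proof}

\subsection{Negative curvature}\label{neg}

Recurrence implies domination by Theorem \ref{fls}. Assume that $S$ is transient. Let $G$ be the Green function of $M$. We use the following facts from \cite{An}:
\begin{itemize}
\item $B$ is the sphere at infinity, and $\frac{d\nu_y}{d\nu_x}(\xi)=\lim_{w\to\xi}G(y,w)/G(x,w)$;
\item $G(x,w)\le CG(x,y)G(y,w)$ when $y$ is within bounded distance of the segment $[x,w]$ and at distance at least $1$ from $x$ and $w$.
\end{itemize}
If $d(p_0,\gamma p_0)\ge1$, let $O_\gamma$ be the set of endpoints of the rays from $\gamma p_0$ making an angle at least $\pi/2$ with $[\gamma p_0,p_0]$. For the finitely many other $\gamma$, put $O_\gamma=B$.

The harmonic measure of a half-space of directions, seen from its vertex, is bounded below uniformly \cite{KL,BH}. So $\inf_\gamma\nu_{\gamma p_0}(O_\gamma)>0$. Rays from $p_0$ to $O_\gamma$ pass within bounded distance of $\gamma p_0$, so the facts above give
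\begin{equation}\label{shadow}
\nu_{p_0}(O_\gamma)\le CG(p_0,\gamma p_0)\qquad(\gamma\neq e).
\end{equation}
The right-hand side is summable because $S$ is transient. Lemma \ref{bc} now proves (A).

\subsection{Covers of a product of surfaces}

We turn to (B). Use the upper half-plane model, take $p_0=(i,i)$, and let $\nu_z$ be the visual measure of $z\in\Hyp$. By \cite{Fu2}, $B=\partial\Hyp\times\partial\Hyp$, with harmonic measures $\nu_z\otimes\nu_w$. For $k\le2$ the base is recurrent, so assume $k\ge3$.

By \cite{BL,BP1,BP2}, the cocompact group $\Lambda$ carries a Lyons--Sullivan measure $\lambda$ with the following properties. It is symmetric, fully supported and has an exponential moment. Its Poisson boundary is $(\partial\Hyp,\nu_i)$. Its Green function $G_\lambda(e,\gamma)$ is proportional to $G(i,\gamma i)$ for $\gamma\ne e$.

The Green function of the walk $\chi_*\lambda$ on $\Z^k$ is $g(v)=\sum_{\chi(\gamma)=v}G_\lambda(e,\gamma)$. The Fourier transform $\varphi$ of $\chi_*\lambda$ satisfies $1-\varphi(t)\asymp|t|^2$ on $[-\pi,\pi]^k$. By Plancherel,
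$$\sum_vg(v)^2=(2\pi)^{-k}\int(1-\varphi)^{-2},$$
which is finite exactly when $k\ge5$.

\emph{The case $k\ge5$.} Use the sets $O_{\gamma_1}\times O_{\gamma_2}$, where the factors are given by \S\ref{neg} for $\Lambda$ acting on $\Hyp$. By \eqref{shadow}, the sum of their measures over $\GG$ is at most $C\sum_vg(v)^2$. By Lemma \ref{bc}, the covering is not dominating.

\emph{The case $k=3,4$.} Let $(X_n)$ and $(Y_m)$ be independent $\lambda$-walks, with limit points $X_\infty$ and $Y_\infty$. Two independent copies of a random walk on a group almost surely have infinitely many common points when $\sum g^2=\infty$ \cite[\S4]{LPS}. Apply this to $\chi(X_n)$ and $\chi(Y_m)$. Almost surely, there are $n_j,m_j\to\infty$ with $(X_{n_j},Y_{m_j})\in\GG$.

Let $h\in\HH$ have boundary function $f$. Then $h(X_ni,Y_mi)$ is the conditional expectation of $f(X_\infty,Y_\infty)$ given the first $n$ and $m$ steps of the two walks. By Cairoli's theorem for bounded two-parameter martingales \cite{Ca}, it converges almost surely to $f(X_\infty,Y_\infty)$ as $\min(n,m)\to\infty$. Hence $\sup_\gamma h(\gamma p_0)\ge\operatorname{ess\,sup}f=\sup h$, and the covering is dominating.

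\subsection{The average cannot be removed}

The measures $\nu_z\otimes\nu_w$ are the conditional measures of a normalized harmonic measure with fiber $V=\partial\Hyp\times\partial\Hyp$. So the last assertion of (B) follows from the next proposition.

\begin{proposition}\label{noexact}
Let $k\ge3$, let $\mu\in\Prob(\GG)$ be non-degenerate, and let $\theta\in\Prob(M)$ have compact support. Then $\int\nu_z\otimes\nu_w\,d\theta(z,w)$ is not $\mu$-stationary.
\end{proposition}

Stationarity would produce a fractional packing of the boundary by small rectangles attached to elements of $\GG$. We show that such a packing has small mass, by means of a two-parameter supermartingale.

By Hodge theory there is a harmonic map $F:\Hyp\to\R^k$ with $F\circ\gamma=F+\chi(\gamma)$ for $\gamma\in\Lambda$. By cocompactness, $|\nabla F(x+iy)|\le C/y$. After a linear change of coordinates in $\R^k$, we may assume that $|d\langle F,v\rangle|^2$ has mean $|v|^2$ on $\Lambda\backslash\Hyp$ for every $v$. We attach to $F$ the martingale used by Makarov for Bloch functions \cite{Ma}.

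\begin{lemma}\label{bloch}
For every interval $I\subset\R$ of length $\ell$, the limit
$$F_I=\lim_{y\to0}\frac1\ell\int_IF(x+iy)\,dx$$
exists, and
\begin{equation}\label{near}
|F_I-F(x+iy)|\le C(1+\log(\ell/y))\qquad(x\in\bar I,\ 0<y\le\ell).
\end{equation}
Cut $I$ into $q\ge2$ equal intervals, choose one of them, $I'$, uniformly at random, and put $\xi=F_{I'}-F_I$. Then $\E\xi=0$ and $|\xi|\le C\log q$. Moreover
$$\E\langle\xi,v\rangle^2=(2+o(1))\log q\qquad(q\to\infty),$$
uniformly in $I$ and in the unit vector $v$.
\end{lemma}

\begin{proof}
Let $f_1(y)$ be the mean of $F$ on $I+iy$, and let $[\,\cdot\,]$ denote the increment between the endpoints of this segment. By harmonicity, $f_1''=-[F_x]/\ell=O(1/(\ell y))$. Also $f_1'(\ell)=O(1/\ell)$. Thus $|f_1'(y)|\le C(1+\log(\ell/y))/\ell$ on $(0,\ell]$.

So $F_I$ exists and $|F_I-f_1(\ell)|\le C$. With the gradient bound, this gives \eqref{near} and the bound on $|\xi|$. The equality $\E\xi=0$ is clear from the definition.

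Let $u=\langle F-F_I,v\rangle$, and let $f_2(y)$ be the mean of $u^2$ on $I+iy$. Then
$$y^2f_2''(y)=\frac2\ell\int_Iy^2|\nabla u(x+iy)|^2\,dx-\frac{2y^2}\ell\,[uu_x].$$
The function $y^2|\nabla u|^2$ descends to $\Lambda\backslash\Hyp$, where it has mean $1$. The segment $I+iy$ is a horocycle arc of length $\ell/y$. By unique ergodicity of the horocycle flow \cite{Fu3}, the first term tends uniformly to $2$ as $\ell/y\to\infty$. By \eqref{near}, the second term is $O\big((y/\ell)(1+\log(\ell/y))\big)$. Both terms are bounded for $y\le\ell$.

Since $f_2(\ell)=O(1)$ and $f_2'(\ell)=O(1/\ell)$, two integrations give $f_2(y)=(2+o(1))\log(\ell/y)$. Take $y=\ell/q$. By \eqref{near} applied to $I'$, we have $|u(x+iy)-\langle\xi,v\rangle|\le C$ for $x\in I'$. The variance estimate follows.
\end{proof}

Fix $q$ so large that, for some $\kappa>0$ and all $I$, the covariance matrix of $\xi$ has its eigenvalues in $[\kappa,\frac65\kappa]$. From now on, constants may depend on $q$.

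We use a Lyapunov function, as is done for walks which switch between step distributions \cite{PPS}. Put $\psi(x)=(D+|x|^2)^{-1/8}$ on $\R^k$. Its Hessian is
$$-\frac14\psi(x)^9\Big(\mathrm{Id}-\frac94\,\frac{x\otimes x}{D+|x|^2}\Big),$$
and its third derivatives are $O(\psi^{13})$. Since $k\ge3>\frac94\cdot\frac65$, Taylor's formula gives, for $D$ large enough,
\begin{equation}\label{lyap}
\E\,\psi(x\pm\xi)\le\psi(x)-c\,\psi(x)^9\qquad(x\in\R^k),
\end{equation}
with $c>0$.

Consider the $q$-adic rectangles $R=I\times J\subset[0,1)^2$. We say that $R$ has generation $(n,m)$ if $|I|=q^{-n}$ and $|J|=q^{-m}$. Put
$$U(R)=\psi(F_I-F_J),\qquad w(R)=U(R)\,|R|.$$
By \eqref{lyap}, $w(R)$ is at least the sum of $w$ over the $q$ pieces obtained by cutting $R$ in either direction. Let $U_N$ be the sum of $w$ over generation $(N,N)$. By \eqref{lyap} and Jensen's inequality, $U_{N+1}\le U_N-cU_N^9$. Hence
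\begin{equation}\label{tozero}
U_N\longrightarrow0.
\end{equation}

The next lemma is a dual form of a property of randomized stopping points in the plane, due to Dalang, Trotter and de Werra \cite{DTW}. We give a direct proof.

\begin{lemma}\label{packing}
Let $\alpha_R\ge0$ be weights on the rectangles of generations $(n,m)$ with $n,m\ge N$. If $\sum_R\alpha_R\mathbf 1_R/|R|\le1$ almost everywhere, then $\sum_R\alpha_RU(R)\le U_N$.
\end{lemma}

\begin{proof}
We construct numbers $\sigma(R)\ge w(R)$, additive under cutting in both directions, with $\sigma=w$ in generation $(N,N)$. To pass from generation $(n,N)$ to $(n+1,N)$, give each piece its value of $w$ and share the surplus equally. Do the same from $(N,m)$ to $(N,m+1)$.

Now suppose $\sigma$ is defined in generations $(n,m)$, $(n+1,m)$ and $(n,m+1)$. Let $I\times J$ have generation $(n,m)$, and let $I_a$ and $J_b$ be the pieces of its sides. The numbers
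$$x_a=\sigma(I_a\times J)-\sum_bw(I_a\times J_b),\qquad y_b=\sigma(I\times J_b)-\sum_aw(I_a\times J_b)$$
are nonnegative, and the two families have the same sum $s$. Put
$$\sigma(I_a\times J_b)=w(I_a\times J_b)+x_ay_b/s,$$
the last term being $0$ if $s=0$. Both additivity relations hold, and this defines generation $(n+1,m+1)$.

We may assume that only finitely many $\alpha_R$ are nonzero. Up to the last generation involved, $\sigma$ is given by an absolutely continuous measure of mass $U_N$. Therefore
$$\sum_R\alpha_RU(R)\le\sum_R\alpha_R\frac{\sigma(R)}{|R|}=\int\sum_R\alpha_R\frac{\mathbf 1_R}{|R|}\,d\sigma\le U_N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{noexact}]
Suppose that the measure is stationary. It is comparable to $\nu_i\otimes\nu_i$, so there are constants $c,C>0$ such that, for all $n$,
\begin{equation}\label{sandwich}
c\,\nu_i\otimes\nu_i\le\sum_{\gamma\in\GG}\mu^{*n}(\gamma)\,\nu_{\gamma_1i}\otimes\nu_{\gamma_2i}\le C\,\nu_i\otimes\nu_i.
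\end{equation}
All constants below are independent of $n$ and $N$.

Let $\Omega_N=\{x+iy:0\le x<1,\ 0<y\le q^{-N}\}$. For $z=x+iy\in\Omega_N$, let $I(z)$ be the $q$-adic interval containing $x$ whose length lies in $[y,qy)$. The density of $\nu_z$ is at least $c/|I(z)|$ on $I(z)$.

Let $\GG_N$ be the set of $\gamma\in\GG$ with $\gamma_1i,\gamma_2i\in\Omega_N$. For such $\gamma$, put $R_\gamma=I(\gamma_1i)\times I(\gamma_2i)$. The upper bound in \eqref{sandwich} gives
$$\sum_{\gamma\in\GG_N}\mu^{*n}(\gamma)\,\mathbf 1_{R_\gamma}/|R_\gamma|\le C.$$
By the definition of $\GG$ we have $F(\gamma_1i)=F(\gamma_2i)$, so \eqref{near} gives $U(R_\gamma)\ge c$. By Lemma \ref{packing},
$$\mu^{*n}(\GG_N)\le CU_N\qquad\text{for all }n\text{ and }N.$$

Now let $K=[\frac13,\frac23]$ and fix $N$. We have $\nu_{gi}(K)\to0$ as $g\to\infty$ in $\Lambda$ with $gi\notin\Omega_N$. The two projections of $\mu$ are non-degenerate on the infinite group $\Lambda$, so their convolution powers tend to $0$ pointwise. Evaluate the lower bound in \eqref{sandwich} on $K\times K$. The terms outside $\GG_N$ contribute $o(1)$ as $n\to\infty$, so
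$$\liminf_n\mu^{*n}(\GG_N)\ge c\,\nu_i(K)^2.$$
Thus $U_N$ is bounded below, which contradicts \eqref{tozero}.
\end{proof}

\section{Unique ergodicity and Poisson boundaries}

\begin{proof}[Proof of the corollary]
Let $\mu$ be given by the main theorem. By Guivarc'h and Raugi \cite{GR}, a fully supported probability measure on a group with a contracting and strongly irreducible projective action has a unique stationary measure on projective space. No moment condition is needed for this; see \cite[Proposition 4.7]{BQ}. The bijection of the main theorem then gives existence and uniqueness of the normalized harmonic measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $(B,\nu)$ be amenable and SAT. We repeat the construction with $E=L^1(B,\nu)$ and $\HH=L^\infty(B,\nu)$. An element $c\in\ell^1(\GG)$ now stands for the measure $c*\nu$, so that $\nH{c}=\|c*\nu\|$.

Given $f\in L^\infty(B)$, the SAT property provides translates of $f$ which converge in measure to $\operatorname{ess\,sup}f$. So Lemma \ref{dom} holds for absolutely continuous measures $\sigma$ on $B$. Only Lemma \ref{spread} needs a new proof.

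Amenability provides measurable maps $b^n:B\to\Prob(\GG)$ such that $\|\gamma b^n_\xi-b^n_{\gamma\xi}\|\to0$ in measure for each $\gamma$ \cite{AR}. Consider the probability measure
$$\tau_n=\int b^n_\xi\otimes\delta_\xi\,d(r*\nu)(\xi)$$
on $\GG\times B$, where $\GG$ acts diagonally. By dominated convergence, $\|c*\tau_n\|\to\|c*r*\nu\|$ for every $c\in\ell^1(\GG)$. Fix $n$ with $\|c*\tau_n\|<\|c*r*\nu\|+\eta$ for all $c\in\mathcal C$.

Write $\tau_n=\sum_g\delta_g\otimes g(f_g\nu)$, so that $\sum_gg(f_g\nu)=r*\nu$. Choose a finite partition $\mathcal A$ of $B$ into sets of positive measure such that
$$\sum_g\|f_g-\E(f_g|\mathcal A)\|_1<\eta/2.$$
For $A\in\mathcal A$, Lemma \ref{dom}(2) gives $b_A\in\Prob(\GG)$ with $\|b_A*\theta*\nu-\nu(\cdot|A)\|<\eta/2$. To a point $(g,\xi)$ associate the measure $gb_A$, where $A$ is the cell containing $g^{-1}\xi$. This is an equivariant Markov kernel from $\GG\times B$ to $\GG$. The image of $\tau_n$ under it is
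$$a=\sum_{g}\sum_{A\in\mathcal A}\Big(\int_Af_g\,d\nu\Big)\,gb_A.$$
It satisfies $\|c*a\|\le\|c*\tau_n\|$ and $\|a*\theta*\nu-r*\nu\|<\eta$. A small perturbation gives it full support, and Lemma \ref{spread} follows.

The construction of \S\ref{construction} and Proposition \ref{iso} now apply without change. The measure $\theta*\nu$ is equivalent to $\nu$ and $\mu$-stationary, and its Poisson transform is an isometry from $L^\infty(B)$ onto $\HH_\mu$. This means that $(B,\theta*\nu)$ is the Poisson boundary of $(\GG,\mu)$. The converse is \cite{Zi,Ja}.
\end{proof}

\end{document}
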